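\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[margin=0.85in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathbf{B}}

\begin{document}

\noindent {\bf\large A Short Proof of the Characterization of the $(p,q)$-Type Strong Law of Large Numbers}

\vskip 0.3cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\bf Abstract}~~Let $S_n$ be the sum of $n$ independent copies of a random variable $X$. For $0<p<2$ and $q\geq 1$, Li, Qi, and Rosalsky (2016) determined when the series $\sum_{n=1}^{\infty}\frac{1}{n}\left(|S_n|/n^{1/p}\right)^q$ converges almost surely, and when it has finite mean. We give a short proof of their theorem, including its Banach space versions, in which a single argument covers all six cases. Necessity is obtained by averaging increments over dyadic blocks, and sufficiency by counting the summands that exceed a given level. No Hoffmann-J{\o}rgensen, Ottaviani, or Marcus-Pisier inequality is needed. For real-valued $X$, the only inequalities quoted are the classical ones of Jensen, Khintchine, and L\'{e}vy.

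\vskip 0.3cm

\noindent {\bf Running Head}: The $(p,q)$-type strong law

\section{Introduction}

In this paper $(\B,\|\cdot\|)$ is a real separable Banach space, $X$ is a $\B$-valued random variable, $X_1,X_2,\ldots$ are independent copies of $X$, and $S_n=X_1+\cdots+X_n$. The statement $\E X=0$ is understood to include $\E\|X\|<\infty$. For $\B=\mathbb{R}$ and $0<p<2$, the strong law of large numbers (SLLN) of Kolmogoroff [5] and Marcinkiewicz and Zygmund [11] says that $S_n/n^{1/p}\to0$ almost surely (a.s.) exactly when $\E|X|^p<\infty$ and, in case $p\geq1$, $\E X=0$. Banach space versions were found by Azlarov and Volodin [1] and de Acosta [2]. We are concerned with a refinement of this law.

For $1\leq p<2$, the space $\B$ has {\it stable type $p$} if $\sum_n\Theta_nv_n$ converges a.s.\ for all $v_n\in\B$ with $\sum_n\|v_n\|^p<\infty$, where the $\Theta_n$ are independent with characteristic function $\exp(-|t|^p)$. The real line has this property. We use stable type only through the following classical fact, in which $R_1,R_2,\ldots$ are independent and take the values $\pm1$ with equal probability.

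\begin{theorem}\label{type}
{\rm (Maurey and Pisier [13]; Kahane).} If $\B$ has stable type $p\in[1,2)$, then there is an $r\in(p,2]$ with the following property. For each $q\geq1$ there is a constant $C$ such that
\[
\E\Big\|\sum_{k=1}^nR_kv_k\Big\|^q\leq C\Big(\sum_{k=1}^n\|v_k\|^r\Big)^{q/r}
\quad\mbox{for all $n\geq1$ and $v_1,\ldots,v_n\in\B$.}
\]
\end{theorem}

The case $q=r$ is the Maurey-Pisier theorem, and Kahane's inequality allows the exponent to be changed; see Ledoux and Talagrand [6, Chapter 9 and Theorem 4.7]. For $\B=\mathbb{R}$ one takes $r=2$, and the assertion is Khintchine's inequality.

The refinement began with Hechner [3] and with the next result.

\begin{theorem}
{\rm (Hechner and Heinkel [4]).} Let $\B$ have stable type $p\in(1,2)$ and let $\E X=0$. Then $\sum_n n^{-1-1/p}\,\E\|S_n\|$ is finite if and only if $\int_0^\infty\P^{1/p}(\|X\|>t)\,dt$ is finite.
\end{theorem}

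Li, Qi, and Rosalsky studied the corresponding random series in [7], and allowed a general exponent in [8] and [9].

\begin{definition}
{\rm (Li, Qi, and Rosalsky [9]).} For $0<p<2$ and $q>0$, the notation $X\in SLLN(p,q)$ means that
\begin{equation}\label{as}
\sum_{n=1}^\infty\frac1n\left(\frac{\|S_n\|}{n^{1/p}}\right)^q<\infty\quad\mbox{a.s.}
\end{equation}
\end{definition}

A stronger requirement is
\begin{equation}\label{mean}
\sum_{n=1}^\infty\frac1n\,\E\left(\frac{\|S_n\|}{n^{1/p}}\right)^q<\infty.
\end{equation}
To state their characterization, put $u_n=\inf\{t:\P(\|X\|>t)<1/n\}$ and
\[
D_p=\sum_{n=1}^\infty\frac1n\int_{\min\{u_n^p,n\}}^n\P(\|X\|^p>t)\,dt.
\]

\begin{theorem}\label{LQR}
{\rm (Li, Qi, and Rosalsky [9]).} For real-valued $X$, $0<p<2$, and $q\geq1$, the property $X\in SLLN(p,q)$ is equivalent to
\[
\left\{
\begin{array}{ll}
\E X=0,~~\int_0^\infty\P^{q/p}(|X|^q>t)\,dt<\infty & \mbox{if $1\leq q<p$,}\\[1.5mm]
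\E X=0,~~\E|X|^p<\infty,~~D_p<\infty & \mbox{if $1<p=q$,}\\[1.5mm]
\E X=0,~~\E|X|^p<\infty & \mbox{if $1<p<q$,}\\[1.5mm]
\E X=0,~~\sum_n n^{-1}|\E XI\{|X|\leq n\}|<\infty,~~D_1<\infty & \mbox{if $p=q=1$,}\\[1.5mm]
\E X=0,~~\sum_n n^{-1}|\E XI\{|X|\leq n\}|^q<\infty & \mbox{if $p=1<q$,}\\[1.5mm]
\E|X|^p<\infty & \mbox{if $p<1$.}
\end{array}
\right.
\]
\end{theorem}

The paper [9] also contains Banach space versions and a characterization of \eqref{mean}. Its proof treats the cases separately. It depends on the main theorem of [8], which in turn needs the generalized L\'{e}vy, Ottaviani, and Hoffmann-J{\o}rgensen inequalities of Li and Rosalsky [10]. It also uses the Marcus-Pisier inequality [12] and lemmas from [4] and [7], and it quotes the case $p=q=1$ from [7]. Th\`{a}nh [14] later developed the same tools to study the remaining ranges $0<q\leq p<1$ and $0<q<1\leq p<2$. We know of no other proof of Theorem \ref{LQR}.

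Our proof uses no result from [4], [7]--[10], [12], or [14]. It rests on two observations.

\begin{description}
\item {\bf (i)} The averages of $\|S_{n+m}-S_n\|^q$ over disjoint dyadic blocks are independent, and concavity of $\min\{1,x\}$ compares each average with a single term. This turns \eqref{as} directly into a statement about expectations (Lemma \ref{blocks}).

\item {\bf (ii)} The $q$th moment of a centered sum is bounded by an integral, over levels $t$, of a binomial moment (Lemma \ref{count}). If one sums over $n$ at a fixed level, this bound is no larger, up to a constant, than the lower bound supplied by the largest summand (Lemma \ref{upper}).
\end{description}

Several ingredients are borrowed. Independent dyadic blocks and the symmetrization in Lemma \ref{lower} are standard in the theory of the SLLN. The first half of the proof of Lemma \ref{count}, which passes to a weak $\ell_s$ norm by rearrangement, follows [4, Lemma 1] and [9, Lemma 3.1]. We then apply the usual inclusion of Lorentz sequence spaces $\ell_{s,q}\subset\ell_{s,\infty}$ where those papers apply the Marcus-Pisier inequality. A series of sample maxima appears for $q=1$ in [4, Proposition 3], and our truncation and centering are those used in [9] for $p=1<q$.

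Section 2 contains the statements and Section 3 the proofs. Section 4 gives two examples, which the proofs do not use.

\section{Statement of the main results}

Both theorems are stated under the following hypothesis.

\begin{description}
\item {\bf (H)} Either $0<p<1$, $0<q<\infty$, and $\B$ is arbitrary; or $1\leq p<2$, $1\leq q<\infty$, and $\B$ has stable type $p$.
\end{description}

\begin{theorem}\label{mainas}
Assume {\rm (H)}. Then $X\in SLLN(p,q)$ if and only if
\begin{equation}\label{tail}
\left\{
\begin{array}{ll}
\int_0^\infty\P^{q/p}(\|X\|^q>t)\,dt<\infty & \mbox{if $q<p$,}\\[1.5mm]
\E\|X\|^p<\infty~~\mbox{and}~~D_p<\infty & \mbox{if $q=p$,}\\[1.5mm]
\E\|X\|^p<\infty & \mbox{if $q>p$,}
\end{array}
\right.
\end{equation}
and, in case $p\geq1$,
\begin{equation}\label{center}
\left\{
\begin{array}{ll}
\E X=0 & \mbox{if $p>1$,}\\[1.5mm]
\E X=0~~\mbox{and}~~\sum_{n=1}^\infty n^{-1}\|\E XI\{\|X\|\leq n\}\|^q<\infty & \mbox{if $p=1$.}
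\end{array}
\right.
\end{equation}
\end{theorem}

\begin{theorem}\label{mainmean}
Assume {\rm (H)}. Then \eqref{mean} holds if and only if
\begin{equation}\label{tailmean}
\left\{
\begin{array}{ll}
\int_0^\infty\P^{q/p}(\|X\|^q>t)\,dt<\infty & \mbox{if $q<p$,}\\[1.5mm]
\E\|X\|^p\ln(1+\|X\|)<\infty & \mbox{if $q=p$,}\\[1.5mm]
\E\|X\|^q<\infty & \mbox{if $q>p$,}
\end{array}
\right.
\end{equation}
and, in case $p\geq1$, $\E X=0$.
\end{theorem}

\begin{remark}
Theorem \ref{LQR} is Theorem \ref{mainas} for $\B=\mathbb{R}$ and $q\geq1$. Together, our two theorems contain Theorems 2.1--2.4 and Corollaries 2.2 and 2.3 of {\rm [9]}, in the numbering of its arXiv version. (In the third line of Theorem 2.4\,(iv) there, $\E|X|^p$ is a misprint for $\E|X|^q$, which is the first term of \eqref{mean}.) The range $0<q\leq p<1$, first treated in {\rm [14]}, is included because it needs no further argument.
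\end{remark}

\section{Proofs of Theorems 2.1 and 2.2}

The letter $C$ stands for positive constants that may change from line to line. They may depend on $p$, $q$, $\B$, and the law of $X$, but not on any index or variable of integration. We write $\asymp$ for a two-sided bound with such constants, and $x\wedge y=\min\{x,y\}$. Sums over $n$ run over positive integers. We use without comment that, for fixed $\beta>0$ and all $L\geq1$,
\[
\sum_{n\geq L}n^{-1-\beta}\asymp L^{-\beta},\qquad
\sum_{n\leq L}n^{\beta-1}\asymp L^{\beta},\qquad
\sum_{n\leq L}n^{-1}\asymp\ln(eL).
\]

Put $\alpha=q/p$, $Y=\|X\|^p$, and $f(t)=\P(\|X\|^q>t)$. Define
\[
a_n=\int_0^{n^\alpha}(1\wedge nf(t))\,dt,\qquad
J=\sum_{n}\frac{a_n}{n^{1+\alpha}},\qquad
J^*=\sum_{n}\frac1{n^{1+\alpha}}\int_0^\infty(1\wedge nf(t))\,dt.
\]
Since $a_n$ is nondecreasing,
\begin{equation}\label{dyadic}
J<\infty\quad\mbox{if and only if}\quad\sum_{k=0}^\infty2^{-k\alpha}a_{2^k}<\infty.
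\end{equation}
The meaning of $J$ and $J^*$ comes from the elementary bounds
\begin{equation}\label{max}
\tfrac12(1\wedge ny)\leq1-(1-y)^n\leq1\wedge ny,\qquad0\leq y\leq1.
\end{equation}
They show that $J^*$ is comparable to the series \eqref{mean} with $\max_{k\leq n}\|X_k\|$ in place of $\|S_n\|$. The same holds for $J$ if each normalized maximum is cut off at $1$.

The first lemma is a calculation, and it is the only place where $q$ is compared with $p$.

\begin{lemma}\label{calc}
Condition \eqref{tail} is equivalent to $J<\infty$, and \eqref{tailmean} is equivalent to $J^*<\infty$. Moreover, $J<\infty$ implies $\E Y<\infty$.
\end{lemma}

\begin{proof}
As $f$ is nonincreasing, $n^{-\alpha}a_n\geq1\wedge n\P(Y>n)$. So if $J<\infty$, then $\sum_k2^k\P(Y>2^k)<\infty$ by \eqref{dyadic}, and $\E Y<\infty$.

Next consider $J^*$. Splitting the sum at $n=1/y$ gives, for $0<y\leq1$,
\[
\sum_n\frac{1\wedge ny}{n^{1+\alpha}}\asymp
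\left\{
\begin{array}{ll}
y^\alpha & \mbox{if $\alpha<1$,}\\
y\ln(e/y) & \mbox{if $\alpha=1$,}\\
y & \mbox{if $\alpha>1$.}
\end{array}
\right.
\]
Taking $y=f(t)$ and integrating settles the case $q\neq p$. For $q=p$ we must show that $\int_0^\infty f\ln(e/f)\,dt$ is finite exactly when $\int_1^\infty f(t)\ln(et)\,dt$ is, the latter being equivalent to \eqref{tailmean}. Either condition gives $\E Y<\infty$, and so $f(t)\leq C/t$. Hence for $t\geq1$,
\[
f(t)(\ln t-C)\leq f(t)\ln\frac{e}{f(t)}\leq\big(f(t)+t^{-2}\big)\ln(et^2),
\]
where the upper bound holds because $y\ln(e/y)$ increases on $[0,1]$. This proves the assertion about $J^*$.

Finally consider $J$. Both $J<\infty$ and \eqref{tail} imply $\E Y<\infty$; for $q<p$ this is because \eqref{tail} gives $J\leq J^*<\infty$. So assume that $\int_0^\infty t^{1/\alpha-1}f(t)\,dt=\alpha\E Y$ is finite. Interchanging sum and integral, we get
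\[
J\leq J^*\leq J+\sum_nn^{-\alpha}\int_{n^\alpha}^\infty f(t)\,dt\leq J+C\,\E Y\quad\mbox{if $\alpha<1$,}
\]
\[
J\leq\sum_nn^{-\alpha}\int_0^{n^\alpha}f(t)\,dt\leq C\,\E Y\quad\mbox{if $\alpha>1$.}
\]
If $\alpha=1$, then $nf(t)\geq1$ for $t<u_n^p$ and $nf(t)<1$ for $t>u_n^p$. Therefore $J=D_p+\sum_nn^{-2}(u_n^p\wedge n)$, and
\[
\sum_n\frac{u_n^p}{n^2}=\int_0^\infty\sum_{n\geq1/f(t)}\frac1{n^2}\,dt\leq C\,\E Y.
\]
In all three cases, $J<\infty$ is equivalent to \eqref{tail}.
\end{proof}

The next two lemmas give necessity. They hold for every $\B$, $0<p<2$, and $q>0$.

\begin{lemma}\label{blocks}
If $X\in SLLN(p,q)$, then $\sum_{k=0}^\infty\E\left(1\wedge2^{-k\alpha}\|S_{2^k}\|^q\right)<\infty$.
\end{lemma}

\begin{proof}
For $m=2^k$ let
\[
T_k=\frac1m\sum_{2m\leq n<3m}\frac{\|S_{n+m}-S_n\|^q}{m^\alpha}\leq C\sum_{2m\leq n<4m}\frac{\|S_n\|^q}{n^{1+\alpha}}.
\]
By \eqref{as}, $\sum_kT_k<\infty$ a.s. Since $T_k$ involves only the $X_j$ with $2m<j<4m$, the $T_k$ are independent. Using $e^{-x}\leq1-\frac12(1\wedge x)$ for $x\geq0$, we get
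\[
0<\E\exp\Big(-\sum_kT_k\Big)=\prod_k\E e^{-T_k}\leq\exp\Big(-\frac12\sum_k\E(1\wedge T_k)\Big),
\]
so $\sum_k\E(1\wedge T_k)<\infty$. Now $T_k$ is an average of $m$ random variables, each distributed as $m^{-\alpha}\|S_m\|^q$. By concavity of $1\wedge x$, it follows that $\E(1\wedge T_k)\geq\E(1\wedge m^{-\alpha}\|S_m\|^q)$.
\end{proof}

\begin{lemma}\label{lower}
Condition \eqref{as} implies $J<\infty$, and \eqref{mean} implies $J^*<\infty$.
\end{lemma}

\begin{proof}
Let $W_k=X_k-X_k'$, where $\{X_k'\}$ is an independent copy of $\{X_k\}$. The $W_k$ are independent and symmetric, so L\'{e}vy's inequality [6, Proposition 2.3] gives $\P(\max_{k\leq n}\|W_k\|>x)\leq2\P(\|\sum_{k\leq n}W_k\|>x)$ for $x>0$.

Choose $x_0>0$ with $\P(\|X\|\leq x_0)\geq1/2$, and let $x\geq x_0$. If $\|X_1\|>3x$ and $\|X_1'\|\leq x$, then $\|W_1\|>2x$. Thus $\P(\|X\|>3x)\leq2\P(\|W_1\|>2x)$. By \eqref{max} and L\'{e}vy's inequality,
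\[
1\wedge n\P(\|X\|>3x)\leq4\P\Big(\max_{k\leq n}\|W_k\|>2x\Big)\leq8\P\Big(\Big\|\sum_{k\leq n}W_k\Big\|>2x\Big)\leq16\P(\|S_n\|>x).
\]
Put $t=(3x)^q$ and integrate. For all $n\geq1$ and $0<T\leq\infty$ we obtain
\[
\int_0^T(1\wedge nf(t))\,dt\leq(3x_0)^q+16\cdot3^q\,\E\left(T\wedge\|S_n\|^q\right).
\]
The choice $T=\infty$ gives the second assertion. The choice $n=2^k$, $T=n^\alpha$ gives the first, by Lemma \ref{blocks} and \eqref{dyadic}.
\end{proof}

We turn to sufficiency. For a $\B$-valued random variable $V$, let $\mu(V)=0$ if $p<1$ and $\mu(V)=\E V$ if $p\geq1$; in the latter case $V$ is required to be integrable.

\begin{lemma}\label{count}
Assume {\rm (H)}. There are constants $\theta\in(0,\alpha)$ and $C$, depending only on $p$, $q$, and $\B$, such that for independent copies $V_1,\ldots,V_n$ of any such $V$,
\[
\E\Big\|\sum_{k=1}^nV_k-n\mu(V)\Big\|^q\leq C\int_0^\infty g\big(n\P(\|V\|^q>t)\big)\,dt,
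\quad\mbox{where}\quad
g(\lambda)=\left\{
\begin{array}{ll}
\lambda & \mbox{if $0\leq\lambda\leq1$,}\\
\lambda^\theta & \mbox{if $\lambda>1$.}
\end{array}
\right.
\]
\end{lemma}

\begin{proof}
There is an $r>p$ for which
\begin{equation}\label{lr}
\E\Big\|\sum_{k=1}^nV_k-n\mu(V)\Big\|^q\leq C\,\E\Big(\sum_{k=1}^n\|V_k\|^r\Big)^{q/r}.
\end{equation}
For $p<1$ this is the triangle inequality, with $r=1$. For $p\geq1$ we have $q\geq1$. Take an independent copy $\{V_k'\}$ of $\{V_k\}$ and signs $\{R_k\}$ independent of both. By Jensen's inequality, the left side of \eqref{lr} is at most
\[
\E\Big\|\sum_{k=1}^n(V_k-V_k')\Big\|^q=\E\Big\|\sum_{k=1}^nR_k(V_k-V_k')\Big\|^q\leq2^q\,\E\Big\|\sum_{k=1}^nR_kV_k\Big\|^q,
\]
and Theorem \ref{type} applies conditionally on $\{V_k\}$.

Fix $s\in(p,r)$ and put $\theta=q/s$. Let $N(t)$ be the number of $k\leq n$ with $\|V_k\|^q>t$, and let $y_j$ be the $j$th largest of the norms $\|V_k\|$. Since $N(t)\geq j$ for $t<y_j^q$, we have $j^{q/s}y_j^q\leq\int_0^\infty N(t)^\theta dt$. As $r/s>1$, it follows that
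\begin{equation}\label{lorentz}
\Big(\sum_{j=1}^ny_j^r\Big)^{q/r}\leq\Big(\sum_{j=1}^\infty j^{-r/s}\Big)^{q/r}\int_0^\infty N(t)^\theta dt=C\int_0^\infty N(t)^\theta dt.
\end{equation}
The variable $N=N(t)$ is binomial with mean $\lambda=n\P(\|V\|^q>t)$. Fix an integer $m\geq\theta$. Expanding the $m$th power of a sum of independent indicators gives $\E N^m\leq C(\lambda+\lambda^2+\cdots+\lambda^m)$. If $\lambda\leq1$, then $\E N^\theta\leq\E N^m\leq C\lambda$, because $N$ is integer-valued. If $\lambda>1$, then $\E N^\theta\leq(\E N^m)^{\theta/m}\leq C\lambda^\theta$. Thus $\E N^\theta\leq Cg(\lambda)$, and the lemma follows from \eqref{lr} and \eqref{lorentz}.
\end{proof}

Write
\[
U_n=\sum_{k=1}^nX_kI\{\|X_k\|^p\leq n\},\qquad b_n=n\,\mu\big(XI\{Y\leq n\}\big).
\]

\begin{lemma}\label{upper}
Assume {\rm (H)}.
\begin{description}
\item {\bf (a)} If $J<\infty$, then $\sum_nn^{-1-\alpha}\,\E\|U_n-b_n\|^q<\infty$.
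\item {\bf (b)} If $J^*<\infty$, then $\mu(X)$ is defined and $\sum_nn^{-1-\alpha}\,\E\|S_n-n\mu(X)\|^q<\infty$.
\end{description}
\end{lemma}

\begin{proof}
We claim that for all $a\geq0$ and $0\leq y\leq1$,
\begin{equation}\label{level}
\sum_{n\geq a}\frac{g(ny)}{n^{1+\alpha}}\leq C(1+ay)^\theta\sum_{n\geq a}\frac{1\wedge ny}{n^{1+\alpha}}.
\end{equation}
We may suppose $y>0$. Put $L=\max\{a,1/y\}\geq1$. The terms with $a\leq n<L$ are the same in the two sums. For the other terms, $\theta<\alpha$ gives
\[
\sum_{n\geq L}\frac{(ny)^\theta}{n^{1+\alpha}}\leq C(Ly)^\theta L^{-\alpha}\leq C(1+ay)^\theta\sum_{n\geq L}\frac1{n^{1+\alpha}},
\]
which proves the claim.

For (a), apply Lemma \ref{count} to $V=XI\{Y\leq n\}$, for which $\P(\|V\|^q>t)\leq f(t)I\{n\geq t^{1/\alpha}\}$. Then use \eqref{level} with $a=t^{1/\alpha}$ and $y=f(t)$. Here $ay=a\P(Y>a)\leq\E Y$, which is finite by Lemma \ref{calc}. We get
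\[
\sum_n\frac{\E\|U_n-b_n\|^q}{n^{1+\alpha}}\leq C\int_0^\infty\sum_{n\geq t^{1/\alpha}}\frac{g(nf(t))}{n^{1+\alpha}}\,dt\leq C(1+\E Y)^\theta J<\infty.
\]
For (b), $\mu(X)$ is defined because $\E Y<\infty$. The same computation with $V=X$ and $a=0$ bounds the series by $CJ^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainas}]
By Lemmas \ref{calc} and \ref{lower}, each side of the asserted equivalence implies $J<\infty$. So assume $J<\infty$. Then \eqref{tail} holds and $\E Y<\infty$. By the Borel-Cantelli lemma, a.s.\ $\|X_k\|^p\leq k$ for all large $k$, and hence $S_n=U_n$ for all large $n$. Lemma \ref{upper}\,(a) now gives $\sum_nn^{-1-\alpha}\|S_n-b_n\|^q<\infty$ a.s. Therefore $X\in SLLN(p,q)$ if and only if
\begin{equation}\label{drift}
\sum_n\frac{x_n^q}{n}<\infty,\quad\mbox{where}\quad x_n=\frac{\|b_n\|}{n^{1/p}}.
\end{equation}
If $p<1$, then $x_n=0$ and we are done.

If $p\geq1$, then $x_n=n^{1-1/p}\|\E XI\{Y\leq n\}\|$ and $\E XI\{Y\leq n\}\to\E X$, so \eqref{drift} forces $\E X=0$. For $p=1$ this shows that \eqref{drift} is the same as \eqref{center}. It remains to verify \eqref{drift} when $p>1$ and $\E X=0$. In that case
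\[
x_n\leq n^{1-1/p}\,\E\|X\|I\{Y>n\}\leq\E Y
\quad\mbox{and}\quad
\sum_n\frac{x_n}n\leq\E\Big(\|X\|\sum_{n<Y}n^{-1/p}\Big)\leq C\,\E Y.
\]
Since $q\geq1$, these two bounds give \eqref{drift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainmean}]
By Lemmas \ref{calc} and \ref{lower}, we may assume $J^*<\infty$, so that \eqref{tailmean} holds. By Lemma \ref{upper}\,(b), \eqref{mean} is then equivalent to $\sum_nn^{q-\alpha-1}\|\mu(X)\|^q<\infty$. For $p<1$ this always holds. For $p\geq1$ we have $q\geq\alpha$, so it holds exactly when $\E X=0$.
\end{proof}

\section{Two Examples}

The first example shows that $J$ can be evaluated without computing quantiles.

\begin{example}
Let $0<p=q<2$ and $\beta>0$. Let $X$ be real-valued and symmetric, with
\[
f(t)=\P(|X|^p>t)=\frac1{t(\ln t)(\ln\ln t)^\beta}\quad\mbox{for large $t$.}
\]
Then $\E|X|^p<\infty$ if and only if $\beta>1$. Also $J=\int_0^\infty\sum_{n\geq t}n^{-2}(1\wedge nf(t))\,dt$, and for large $t$,
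\[
\sum_{n\geq t}\frac{1\wedge nf(t)}{n^2}\asymp f(t)\ln\frac1{tf(t)}\asymp\frac1{t(\ln t)(\ln\ln t)^{\beta-1}}.
\]
By Lemma \ref{calc} and Theorem \ref{mainas}, $X\in SLLN(p,p)$ if and only if $\beta>2$. Example 4.2 of {\rm [9]} is thus the boundary case.
\end{example}

The second example shows that, for $p=1$, the assumption $q\geq1$ cannot be removed from Theorem \ref{mainmean}.

\begin{example}
Let $Z\geq0$ satisfy $\P(Z>t)=t^{-1}(\ln t)^{-3}$ for $t\geq e$, and put $X=Z-\E Z$, $p=1$, and $q=1/2$. Then $\E X=0$. Condition \eqref{tailmean} holds too, since $f(t)^{1/2}\asymp t^{-1}(\ln t)^{-3/2}$ for large $t$. With $c_n=n/(\ln n)^2$ we have
\[
n\P(Z>c_n)\to0,\qquad\E ZI\{Z>c_n\}\sim\frac1{2(\ln n)^2},\qquad\E Z^2I\{Z\leq c_n\}=O\left(\frac n{(\ln n)^5}\right).
\]
Truncation at $c_n$ and Chebyshev's inequality give $(\ln n)^2S_n/n\to-1/2$ in probability. Hence $\E\left(1\wedge|S_{2^k}/2^k|^{1/2}\right)\geq1/(Ck)$ for large $k$. By Lemma \ref{blocks}, $X\notin SLLN(1,1/2)$, and so \eqref{mean} fails as well. In particular, the criterion for $0<q<1\leq p<2$ stated in Theorem 1.4 of the preprint {\rm [14]} needs an additional condition when $p=1$.
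\end{example}

\vskip 0.5cm

\noindent {\bf References}

\begin{enumerate}

\item Azlarov, T. A., Volodin, N. A.: Laws of large numbers for identically distributed Banach-space valued random variables. Theory Probab. Appl. {\bf 26}, 573-580 (1981).

\item de Acosta, A.: Inequalities for $B$-valued random vectors with applications to the strong law of large numbers. Ann. Probab. {\bf 9}, 157-161 (1981).

\item Hechner, F.: Comportement asymptotique de sommes de Ces\`{a}ro al\'{e}atoires. C. R. Math. Acad. Sci. Paris {\bf 345}, 705-708 (2007).

\item Hechner, F., Heinkel, B.: The Marcinkiewicz-Zygmund LLN in Banach spaces: A generalized martingale approach. J. Theoret. Probab. {\bf 23}, 509-522 (2010).

\item Kolmogoroff, A.: Sur la loi forte des grands nombres. C. R. Acad. Sci. Paris {\bf 191}, 910-912 (1930).

\item Ledoux, M., Talagrand, M.: Probability in Banach Spaces: Isoperimetry and Processes. Springer-Verlag, Berlin (1991).

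\item Li, D., Qi, Y., Rosalsky, A.: A refinement of the Kolmogorov-Marcinkiewicz-Zygmund strong law of large numbers. J. Theoret. Probab. {\bf 24}, 1130-1156 (2011).

\item Li, D., Qi, Y., Rosalsky, A.: An extension of theorems of Hechner and Heinkel, in Asymptotic Laws and Methods in Stochastics, Fields Inst. Commun. {\bf 76}, Springer, New York (2015).

\item Li, D., Qi, Y., Rosalsky, A.: A characterization of a new type of strong law of large numbers. Trans. Amer. Math. Soc. {\bf 368}, 539-561 (2016); arXiv:1210.6336.

\item Li, D., Rosalsky, A.: New versions of some classical stochastic inequalities. Stochastic Anal. Appl. {\bf 31} (2013).

\item Marcinkiewicz, J., Zygmund, A.: Sur les fonctions ind\'{e}pendantes. Fund. Math. {\bf 29}, 60-90 (1937).

\item Marcus, M. B., Pisier, G.: Characterizations of almost surely continuous $p$-stable random Fourier series and strongly stationary processes. Acta Math. {\bf 152}, 245-301 (1984).

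\item Maurey, B., Pisier, G.: S\'{e}ries de variables al\'{e}atoires vectorielles ind\'{e}pendantes et propri\'{e}t\'{e}s g\'{e}om\'{e}triques des espaces de Banach. Studia Math. {\bf 58}, 45-90 (1976).

\item Th\`{a}nh, L. V.: On the $(p,q)$-type strong law of large numbers for sequences of independent random variables. arXiv:2008.01306 (2020).

\end{enumerate}

\end{document}
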